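\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\underline{\alpha}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Classification of stable-like processes]{Classification of stable-like processes of variable order with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

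\begin{abstract}
For $d\ge1$, let
\[
\A f(x)=\int_{\Rd\setminus\{0\}}\left[f(x+h)-f(x)-\one_{\{|h|\le1\}}h\cdot\nabla f(x)\right]n(x,h)|h|^{-d-\alpha(x)}\dd h,
\]
where $n$ is even in $h$ and lies between two positive constants, $\alpha$ takes values in a compact subset of $(0,2)$, and both functions are merely Borel. We prove that two strong Markov solutions of the martingale problem for $\A$ coincide as soon as they share one excessive measure, for instance an invariant measure or the Green measure of a single starting point. Conversely, every finite nonnegative solution of $\lambda\mu-\A^{*}\mu=\delta_{0}$ is the Green measure of such a process. The strong Markov solutions are therefore in bijection with the solutions of one linear equation. We also give a necessary and sufficient condition for a sequence of these processes to converge, and show that each of them is an extremal solution of its martingale problem.
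\end{abstract}

\maketitle

\section{Introduction}

We study the non-local operator
\begin{equation}\label{eq:A}
\A f(x)=b(x)\cdot\nabla f(x)+\int_{\Rd\setminus\{0\}}\left[f(x+h)-f(x)-\one_{\{|h|\le1\}}h\cdot\nabla f(x)\right]K(x,h)\dd h.
\end{equation}
The main example is the stable-like operator of variable order,
\begin{equation}\label{eq:model}
b=0,\qquad K(x,h)=\frac{n(x,h)}{|h|^{d+\alpha(x)}},
\end{equation}
where $n$ is even in $h$ and lies between two positive constants, and $\alpha$ takes values in a compact subset of $(0,2)$. The basic problem is to find the Markov processes that $\A$ generates.

If the coefficients are regular enough, there is exactly one. Bass \cite{Bass88} proved this on the line and Tang \cite{Tang} in higher dimensions. Jin \cite{Jin} obtained uniqueness for \eqref{eq:model} when $n$ is Dini continuous in $x$ and $\alpha$ satisfies a logarithmic Dini condition. For related classes of operators see \cite{BT,MP,CZ,KKS,CKP}. These results compare $\A$ with operators whose coefficients are frozen at a point, so they need a modulus of continuity. The $L^{p}$ form of this method has a definite limit: Dong, Jung and Kim \cite{DJK} recently showed that, already for constant order, its estimates hold under a square Dini condition and can fail without it.

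Much less is known for measurable coefficients. Existence has been proved under additional hypotheses in \cite{IW,Kuhn}. The probabilistic regularity theory of \cite{BL,BK} needs no continuity of the kernel, but it takes a strong Markov process associated with $\A$ as given. For diffusions, uniqueness can fail \cite{Nad}, and the theory rests on the estimates of Aleksandrov and Krylov. For jump operators even these estimates are false, both for constant order \cite{JX} and for variable order \cite{Foondun}. In Section \ref{sec:two} we will see that an index with just two values can produce no process at all, or a continuum of them.

Another line of work starts from a solution of the adjoint (Fokker--Planck) equation. Echeverr\'{\i}a's theorem \cite{Ech} and the superposition principle \cite{Fig,RXZ} turn it into a solution of the martingale problem, but do not say that this solution is Markov or unique. For diffusions, strong Markov processes have been built from such data in \cite{Stannat} and \cite{BCR}. Both papers use Sobolev regularity of the density, and the second also assumes a restricted form of uniqueness.

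We show here that, with no regularity at all, a solution of the adjoint equation is exactly the information needed to single out a process. We work under the following hypothesis.

\begin{assumption}\label{ass}
The functions $b$ and $K$ are Borel. There are constants $0<\la\le\ua<2$ and $0<\kappa_{1}\le\kappa_{2}<\infty$, and a Borel probability kernel $m(x,\mathrm{d}s)$ from $\Rd$ to $[\la,\ua]$, such that, with $j(x,r):=\int r^{-s}m(x,\mathrm{d}s)$,

\emph{(a)} $\kappa_{1}j(x,|h|)\le|h|^{d}K(x,h)\le\kappa_{2}j(x,|h|)$ for all $x$ and all $h\neq0$;

\emph{(b)} $|b_{r}(x)|\le\kappa_{2}\,r\,j(x,r)$ for all $x$ and all $0<r\le1$, where
\[
b_{r}(x):=b(x)-\int_{r<|h|\le1}hK(x,h)\dd h.
\]
\end{assumption}

\begin{rem}
With $m(x,\cdot)=\delta_{\alpha(x)}$ we have $j(x,r)=r^{-\alpha(x)}$, and Assumption \ref{ass} covers \eqref{eq:model} for all Borel $n$ and $\alpha$. This is \cite[Assumption 1.1]{Jin} with both continuity conditions deleted. One may add a bounded drift that vanishes where $\alpha<1$. Evenness of $n$ can be dropped if $\la>1$, or if $\ua<1$ and the small jumps are not compensated. We allow general $m$ because the class is then closed under averaging.
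\end{rem}

Let $X$ be the coordinate process on the Skorokhod space $D([0,\infty);\Rd)$, with the filtration $\mathcal{F}_{t}=\bigcap_{s>t}\sigma(X_{r}:r\le s)$. A probability measure is a \emph{solution} of the martingale problem for $\A$ if it makes
\[
f(X_{t})-\int_{0}^{t}\A f(X_{s})\dd s
\]
a martingale for every $f\in C_{b}^{2}(\Rd)$. The problem is \emph{well posed} if there is exactly one solution from each starting point. A \emph{strong Markov solution} is a family $\bP=(\bP^{x})_{x\in\Rd}$, Borel in $x$, such that $\bP^{x}$ is a solution starting from $x$ and $X$ is a time-homogeneous strong Markov process under $\bP$. We write $P_{t}$ for its semigroup and $R_{\lambda}=\int_{0}^{\infty}e^{-\lambda t}P_{t}\dd t$ for its resolvent.

For $\lambda\ge0$, a nonnegative Radon measure $\mu$ is \emph{$\lambda$-excessive} for $\bP$ if $\mu P_{t}\le e^{\lambda t}\mu$ for all $t\ge0$. Examples are invariant measures and the \emph{Green measures} $\nu R_{\lambda}$, where $\lambda>0$ and $\nu$ is a probability measure. Our main theorem is the following.

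\begin{thm}\label{thm:main}
Suppose Assumption \ref{ass} holds. Let $\lambda\ge0$ and let $\mu\neq0$ be a nonnegative Radon measure. Then $\mu$ is $\lambda$-excessive for at most one strong Markov solution. Such a solution exists if and only if
\begin{equation}\label{eq:super}
\int\A\psi\dd\mu\le\lambda\int\psi\dd\mu\qquad\text{for all }0\le\psi\in C_{c}^{2}(\Rd).
\end{equation}
\end{thm}

The left side of \eqref{eq:super} makes sense in $(-\infty,\infty]$, because $\A\psi$ is bounded and is nonnegative off the support of $\psi$. The measure $\mu$ may be singular and may have atoms.

Theorem \ref{thm:main} yields a complete list of the processes generated by $\A$. For $\lambda>0$ and a probability measure $\nu$, let $\M(\lambda,\nu)$ be the convex set of finite nonnegative measures $\mu$ such that
\begin{equation}\label{eq:adjoint}
\int(\lambda\psi-\A\psi)\dd\mu=\int\psi\dd\nu\qquad\text{for all }\psi\in C_{c}^{2}(\Rd).
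\end{equation}

\begin{cor}\label{cor:class}
Suppose Assumption \ref{ass} holds, and fix $\lambda>0$ and a probability measure $\nu$. Then $\bP\mapsto\nu R_{\lambda}$ is a bijection from the set of strong Markov solutions onto $\M(\lambda,\nu)$. In particular:

\emph{(i)} the number of strong Markov solutions is zero, one, or that of the continuum;

\emph{(ii)} if the martingale problem has a solution for one initial law, then it has a strong Markov solution;

\emph{(iii)} the martingale problem is well posed if and only if $\M(\lambda,\nu)$ is a single point.
\end{cor}

Well-posedness is most often used to identify the limit of a sequence of processes. The next theorem does this without it.

\begin{thm}\label{thm:conv}
Let $\A$ and $\A_{k}$, $k\ge1$, satisfy Assumption \ref{ass} with the same constants. Fix $\lambda>0$ and a probability measure $\nu$. Let $\bP_{k}$ be a strong Markov solution for $\A_{k}$, with Green measure $\mu_{k}$. The following are equivalent.

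\emph{(i)} There is a strong Markov solution $\bP$ for $\A$ such that $\bP_{k}^{x}\to\bP^{x}$ weakly for every $x$.

\emph{(ii)} There is a Radon measure $\mu$ such that $\mu_{k}\to\mu$ and $(\A_{k}\psi)\mu_{k}\to(\A\psi)\mu$ vaguely, for every $\psi\in C_{c}^{2}(\Rd)$.

In this case $\mu$ is the Green measure of $\bP$.
\end{thm}

This is a $G$-convergence criterion in the spirit of Zhikov and Sirazhudinov \cite{ZS}, who treated second order operators under the Cordes condition. Our last theorem concerns extremality, which was studied for diffusions by Stroock and Yor \cite{SY}.

\begin{thm}\label{thm:ext}
Suppose Assumption \ref{ass} holds and let $\bP$ be a strong Markov solution. Then, for every $x$, the law $\bP^{x}$ is an extreme point of the set of all solutions starting from $x$.
\end{thm}

By \cite[Theorem III.4.29]{JS}, it follows that every $\bP^{x}$-martingale is a constant plus a stochastic integral against the compensated jump measure of $X$.

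The uniqueness proof never compares the coefficients at two different points. We use the difference $w$ of two resolvents as a test function in its own equation, integrated against $\mu$. Since $w$ is only known to be H\"older continuous, it has to be replaced by a mollification $w_{r}$, and this creates the error $(w-w_{r})\A w_{r}$. Now the squared jumps of a martingale are summable. As a result, $\int(w(x+h)-w(x))^{2}K(x,h)\dd h$ is finite for $\mu$-almost every $x$. At such a point the error is controlled by the part of this integral over $|h|\le3r$, which tends to zero whatever the order at $x$ may be.

The plan of proving a chain rule by mollification comes from DiPerna and Lions \cite{DL}, where the error is controlled by derivatives of the coefficients. For existence we average the coefficients against $\mu$, as in \cite{Fig,RXZ}. The H\"older estimate that we need is proved by the method of \cite{BL,BK}; see also \cite{Sil}.

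\begin{rem}
(1) The Markov property cannot be dropped. If $\bP\neq\bQ$ are strong Markov solutions, then $\frac12(\bP^{x}+\bQ^{x})$ has the same Green measure as a third one, by Corollary \ref{cor:class}, but a different law, by Theorem \ref{thm:ext}.

(2) Corollary \ref{cor:class} gives a canonical Markovian projection. Let $Y$ be a semimartingale without continuous martingale part on a standard Borel probability space $(\Omega,\mathbb{P})$. Suppose its drift and jump density satisfy Assumption \ref{ass} with $(t,\omega)$ in place of $x$. Average them, and $m$, over the conditional law of $(t,\omega)$ given $Y_{t}(\omega)=x$ under $\lambda e^{-\lambda t}\mathrm{d}t\,\mathbb{P}(\mathrm{d}\omega)$. By It\^o's formula, the Green measure of $Y$ solves \eqref{eq:adjoint} for the averaged operator. So exactly one strong Markov solution for this operator has the same Green measure as $Y$. Mimicking of Green measures goes back to Krylov \cite{Kry}; for marginals of jump processes see \cite{LL}.

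(3) We do not give new conditions under which \eqref{eq:adjoint} has only one solution, so our results complement the criteria of \cite{Bass88,Tang,Jin} and do not reprove them. Time-dependent coefficients and singular jump measures are not treated.
\end{rem}

Section 2 collects basic facts on martingales and excessive measures. Section 3 contains the H\"older estimate and the mollification estimate. We prove uniqueness in Section 4 and complete the proof of Theorem \ref{thm:main} in Section 5. The other results are proved in Section 6, where we also work out two families of examples.

\section{Preliminaries}

Assumption \ref{ass} is in force from now on.

\subsection{Notation}

Constants $c,C>0$ depend only on $d,\la,\ua,\kappa_{1},\kappa_{2}$, unless a subscript or the text says otherwise. We write $\|f\|$ for the supremum norm, $B(x,r)$ for a closed ball, and $C_{0}$ for the continuous functions on $\Rd$ that vanish at infinity. The operator with the constant coefficients $b(y)$ and $K(y,\cdot)$ is denoted by $\A^{y}$, so that $\A f(x)=\A^{x}f(x)$.

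Put $\delta_{h}f(x):=f(x+h)-f(x)$. For bounded Borel $f,g$ and smooth $\Phi:\R\to\R$, let
\begin{align*}
\Gamma(f,g)(x)&:=\int\delta_{h}f(x)\,\delta_{h}g(x)K(x,h)\dd h,\\
\Gamma_{\Phi}(f)(x)&:=\int\left[\delta_{h}(\Phi\circ f)(x)-\Phi'(f(x))\delta_{h}f(x)\right]K(x,h)\dd h.
\end{align*}
We write $\Gamma(f):=\Gamma(f,f)$. This quantity, and $\Gamma_{\Phi}(f)$ for convex $\Phi$, may equal $+\infty$. For $f\neq g$ we set $\Gamma(f,g)=0$ where the integral does not converge absolutely. If $f,g\in C_{b}^{2}$, then
\begin{equation}\label{eq:rules}
\A(fg)=f\A g+g\A f+\Gamma(f,g),\qquad\A\Phi(f)=\Phi'(f)\A f+\Gamma_{\Phi}(f).
\end{equation}

Let $\mathcal{C}$ be the class of smooth convex functions $\Phi:\R\to[0,\infty)$ that vanish near $0$. They satisfy $\Phi(s)\le s\Phi'(s)$, and $\Phi(u)$ and $\Phi'(u)$ have compact support when $u\in C_{0}$. We fix $\Phi_{n}\in\mathcal{C}$ with $|\Phi_{n}'|\le1$ and $\Phi_{n}(s)\to|s|$.

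\subsection{Bounds for the operator}

Let $J(x,r):=r^{-d}j(x,r)$. We have $j(x,1)=1$ and, for $r>0$ and $N\ge1$,
\begin{equation}\label{eq:scale}
N^{-2}j(x,r)\le j(x,Nr)\le N^{-\la}j(x,r).
\end{equation}
Integrating first for a fixed exponent $s$, we get
\begin{equation}\label{eq:moment}
\int\left(1\wedge\frac{|h|^{2}}{r^{2}}\right)K(x,h)\dd h\le Cj(x,r),\qquad r>0.
\end{equation}
Moreover, for $0<r\le1$,
\begin{equation}\label{eq:Ar}
\A f(x)=b_{r}(x)\cdot\nabla f(x)+\int\left[\delta_{h}f(x)-\one_{\{|h|\le r\}}h\cdot\nabla f(x)\right]K(x,h)\dd h.
\end{equation}

In the existence proof we add a small diffusion. For $0\le\eps\le1$, an \emph{$\eps$-perturbation} of $\A$ is an operator
\[
L=\A+\eps^{2}\Delta+v(x)\cdot\nabla,\qquad v\text{ Borel},\quad|v|\le\eps.
\]
Thus $L=\A$ if $\eps=0$. Solutions for $L$ are defined as for $\A$. A \emph{Feller solution} is a strong Markov solution whose semigroup is strongly continuous on $C_{0}$.

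Clearly $\|Lf\|\le C\|f\|_{C_{b}^{2}}$. Fix a smooth $\zeta:\Rd\to[0,1]$ with $\zeta(y)=0$ for $|y|\le1/2$ and $\zeta(y)=1$ for $|y|\ge1$, and put $\zeta_{x,r}(y):=\zeta((y-x)/r)$. Then
\begin{align}
|L\zeta_{x,r}(y)|&\le Cj(y,r), &&0<r\le1,\ r\ge\eps,\label{eq:small}\\
\|L\zeta_{x,N}\|&\le CN^{-\la/2}, &&N\ge1.\label{eq:large}
\end{align}
The first bound follows from \eqref{eq:moment}, \eqref{eq:Ar} and $j(y,r)\ge1$. For the second, use $|\delta_{h}\zeta_{x,N}|\le C(|h|/N)^{\la/2}$ when $|h|>1$.

If $f\in C_{b}^{2}$ and $f_{N}:=(1-\zeta_{0,N})f$, then $f_{N}\to f$ and $Lf_{N}\to Lf$ boundedly and pointwise. Hence test functions from $C_{c}^{2}$ and from $C_{b}^{2}$ give the same martingale problem, and the same equation \eqref{eq:adjoint}.

Finally, let $F$ be bounded and vanish outside $B(0,N)$, $N\ge1$. By \eqref{eq:scale},
\begin{equation}\label{eq:far}
\int|F(x+h)|K(y,h)\dd h\le C_{N}\|F\|J(y,1+|x|),\qquad|x|\ge2N.
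\end{equation}
Since $(1+|x|)^{-d-2}\le J(y,1+|x|)\le(1+|x|)^{-d}$, it follows that
\begin{equation}\label{eq:decay}
|\A^{y}\psi(x)|\le C_{\psi}J(y,1+|x|)\le C_{\psi}(1+|x|)^{-d},\qquad\psi\in C_{c}^{2},\ x,y\in\Rd.
\end{equation}

\subsection{Martingales}

Let $\bP$ be a strong Markov solution for an $\eps$-perturbation $L$. By \cite[Theorem II.2.42]{JS}, $X$ is a semimartingale whose jump measure has compensator $K(X_{s},h)\dd h\dd s$. If $\eps=0$, it has no continuous martingale part.

Let $\mathcal{D}(\bP)$ be the linear space of pairs $(u,g)$, with $u\in C_{0}$ and $g$ bounded Borel, such that
\[
M_{t}^{u}:=u(X_{t})-u(X_{0})-\int_{0}^{t}g(X_{s})\dd s
\]
is a martingale under every $\bP^{x}$. It contains $(\psi,L\psi)$ for $\psi\in C_{0}\cap C_{b}^{2}$. If $\bP$ is Feller, it contains $(R_{\beta}f,\beta R_{\beta}f-f)$ for $f\in C_{0}$ and $\beta>0$. We denote the continuous part of $M^{u}$ by $M^{u,c}$.

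\begin{lem}\label{lem:ito}
Let $(u,g)\in\mathcal{D}(\bP)$ and $x\in\Rd$. Then $\bE^{x}\int_{0}^{t}\Gamma(u)(X_{s})\dd s<\infty$ for all $t$. For $\Phi\in\mathcal{C}$, the process
\begin{equation}\label{eq:ito}
\Phi(u(X_{t}))-\int_{0}^{t}\left[\Phi'(u)g+\Gamma_{\Phi}(u)\right](X_{s})\dd s-\frac12\int_{0}^{t}\Phi''(u(X_{s}))\dd\langle M^{u,c}\rangle_{s}
\end{equation}
is a $\bP^{x}$-martingale. If $\eps=0$ and $\psi\in C_{c}^{2}$, then so is
\begin{equation}\label{eq:product}
(\psi u)(X_{t})-\int_{0}^{t}\left[\psi g+u\A\psi+\Gamma(u,\psi)\right](X_{s})\dd s.
\end{equation}
\end{lem}

\begin{proof}
Since $u$ is continuous, the jumps of $M^{u}$ are $u(X_{s})-u(X_{s-})$. Hence
\[
\bE^{x}\int_{0}^{t}\Gamma(u)(X_{s})\dd s+\bE^{x}\langle M^{u,c}\rangle_{t}=\bE^{x}[M^{u}]_{t}=\bE^{x}(M_{t}^{u})^{2}<\infty.
\]
To get \eqref{eq:ito}, apply It\^o's formula to $\Phi$ and the bounded real semimartingale $u(X)$, and compensate the sum over the jumps. If $\eps=0$, then $\psi(X)$ has no continuous martingale part, so $[u(X),\psi(X)]$ is the sum of the products of the jumps. Its compensator is $\int\Gamma(u,\psi)(X_{s})\dd s$, and integration by parts gives \eqref{eq:product}. The displayed bound shows that all local martingales involved are martingales.
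\end{proof}

\subsection{Excessive measures}

We keep the setting of the previous subsection.

\begin{lem}\label{lem:test}
Let $\mu$ be $\lambda$-excessive for $\bP$. Let $F\ge0$ be bounded and $\mu$-integrable, and let $G$ be Borel with $G^{-}\in L^{1}(\mu)$. Suppose that for all $t>0$, at every point,
\[
\int_{0}^{t}P_{s}|G|\dd s<\infty\quad\text{and}\quad P_{t}F-F\ge\int_{0}^{t}P_{s}G\dd s.
\]
Then $\int G\dd\mu\le\lambda\int F\dd\mu$.
\end{lem}

\begin{proof}
As $s\downarrow0$, the measures $e^{-\lambda s}\mu P_{s}$ increase to a measure $\mu'\le\mu$. Right continuity of the paths and Fatou's lemma give $\int\varphi\dd\mu'\ge\int\varphi\dd\mu$ for $0\le\varphi\in C_{c}$, so $\mu'=\mu$. Thus $\int P_{s}G^{+}\dd\mu\to\int G^{+}\dd\mu$. Integrating the hypothesis, we obtain
\[
\int_{0}^{t}\!\int P_{s}G^{+}\dd\mu\dd s\le(e^{\lambda t}-1)\int F\dd\mu+te^{\lambda t}\int G^{-}\dd\mu.
\]
Divide by $t$ and let $t\to0$.
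\end{proof}

We record two consequences. If $\eps=0$, the choice $F=\psi$, $G=\A\psi$ shows that every $\lambda$-excessive measure satisfies \eqref{eq:super}. For any $\eps$, \eqref{eq:ito} gives
\begin{equation}\label{eq:kato}
\int\left[\Phi'(u)g+\Gamma_{\Phi}(u)\right]\dd\mu\le\lambda\int\Phi(u)\dd\mu,\qquad(u,g)\in\mathcal{D}(\bP),\ \Phi\in\mathcal{C}.
\end{equation}

In the opposite direction, a Radon measure $\mu$ is $\lambda$-excessive for a Feller semigroup as soon as
\begin{equation}\label{eq:res}
(\beta-\lambda)\int R_{\beta}f\dd\mu\le\int f\dd\mu\qquad\text{for all }\beta>\lambda,\ 0\le f\in C_{c}.
\end{equation}
Indeed, \eqref{eq:res} extends to all Borel $f\ge0$, and one applies Fatou's lemma to the formula $P_{t}f=\lim_{n}(\frac{n}{t}R_{n/t})^{n}f$, valid for $f\in C_{0}$.

\begin{lem}\label{lem:mu}
Let $\mu\neq0$ satisfy \eqref{eq:super}. Then $\mu$ has full support and
\begin{equation}\label{eq:growth}
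\int(1+|x|)^{-d-2}\mu(\mathrm{d}x)\le\int J(x,1+|x|)\,\mu(\mathrm{d}x)<\infty.
\end{equation}
Moreover, there is a nonnegative Radon measure $\nu_{\mu}$ such that $\mu^{*}:=\lambda\mu-\nu_{\mu}$ satisfies
\begin{equation}\label{eq:star}
\int\A\psi\dd\mu=\int\psi\dd\mu^{*},\qquad\psi\in C_{c}^{2}.
\end{equation}
\end{lem}

\begin{proof}
If $0\le\psi\in C_{c}^{2}$ and $\psi\not\equiv0$, then $\A\psi>0$ off the support of $\psi$. If this support were $\mu$-null, \eqref{eq:super} would force $\mu=0$. Next take $\one_{B(0,1)}\le\psi\le\one_{B(0,2)}$. Then $\A\psi(x)\ge cJ(x,1+|x|)$ for $|x|>2$, and \eqref{eq:growth} follows from \eqref{eq:super}. By \eqref{eq:decay}, $\A\psi\in L^{1}(\mu)$ for all $\psi\in C_{c}^{2}$. The linear functional $\psi\mapsto\int(\lambda\psi-\A\psi)\dd\mu$ is positive, so it is given by a Radon measure $\nu_{\mu}$.
\end{proof}

Only compactly supported functions will be integrated against $\mu^{*}$.

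\section{Some estimates}

We begin with the regularity of the resolvent. Exit times from a ball may vary greatly with the starting point, so we measure time by $\int j(X_{s},r)\dd s$.

\begin{prop}\label{prop:holder}
There is $\gamma=\gamma(d,\la,\ua,\kappa_{1},\kappa_{2})>0$ with the following property. Let $\bP$ be a strong Markov solution for an $\eps$-perturbation of $\A$. For bounded Borel $f$, $\beta>0$ and $N\ge1$,
\begin{align}
|R_{\beta}f(x)-R_{\beta}f(y)|&\le C(1+\beta^{-1})\|f\|\,(|x-y|\vee\eps)^{\gamma},\label{eq:holder}\\
R_{\beta}(x,B(x,N)^{c})&\le C\beta^{-2}N^{-\la/2}.\label{eq:tight}
\end{align}
If $\eps=0$, then $\bP$ is a Feller solution.
\end{prop}

\begin{proof}
\emph{Step 1.} Fix $x_{0}\in\Rd$ and $0<r\le1$ with $r\ge\eps$. Let $E\subset B(x_{0},r)$ be a Borel set with $|E|\ge\frac12|B(x_{0},r)|$, and let $x\in B(x_{0},r/2)$. Put
\[
\tau:=\inf\{t:|X_{t}-x_{0}|>r\},\quad\sigma:=\inf\{t>0:|X_{t}-X_{t-}|>r/4,\ X_{t}\in E\},
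\]
and $T:=\sigma\wedge\tau$. We claim that, for a constant $p\in(0,1)$ and all $N\ge2$,
\begin{equation}\label{eq:step1}
\bE^{x}T\le Cr^{\la},\qquad\bP^{x}(X_{T}\in E)\ge p,\qquad\bP^{x}(|X_{T}-x_{0}|>Nr)\le CN^{-\la}.
\end{equation}

Let $a:=\bE^{x}\int_{0}^{T}j(X_{s},r)\dd s$. For $y\in B(x_{0},r)$, the set $E\setminus B(y,r/4)$ has measure at least $\frac14|B(x_{0},r)|$, so the jump rate from $y$ into it is at least $cj(y,r)$. The compensation formula gives
\[
1\ge\bP^{x}(\sigma\le\tau,\ \sigma<\infty)\ge ca.
\]
Since $j(y,r)\ge r^{-\la}$, the first bound in \eqref{eq:step1} follows. Optional stopping and \eqref{eq:small} give
\[
\bP^{x}(T=\tau)\le\bE^{x}\zeta_{x_{0},r}(X_{T})\le Ca\le C\,\bP^{x}(\sigma\le\tau).
\]
Hence $1\le(1+C)\bP^{x}(\sigma\le\tau)$. This proves the second bound, because $X_{\sigma}\in E$ when $\sigma<\infty$. If $|X_{T}-x_{0}|>Nr$, then $X$ jumps by more than $Nr/2$ at time $T$. By \eqref{eq:moment} and \eqref{eq:scale} this has probability at most $CN^{-\la}a$, which is the third bound.

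\emph{Step 2.} Let $u:=R_{\beta}f$ and $\Lambda:=2\|u\|+\|f\|$. By the strong Markov property,
\begin{equation}\label{eq:dynkin}
|u(x)-\bE^{x}u(X_{T})|\le(\|f\|+\beta\|u\|)\,\bE^{x}T\le C\Lambda r^{\la}.
\end{equation}
Let $q\ge4$ and $\gamma\in(0,\la/2]$ be constants to be chosen. For $k\in\mathbb{Z}$ put $r_{k}:=q^{-k}$, and let $\omega_{k}$ be the oscillation of $u$ on $B(x_{0},r_{k})$. We show that $\omega_{k}\le\Lambda r_{k}^{\gamma}$ whenever $r_{k}\ge\eps$. This implies \eqref{eq:holder}.

The claim is trivial for $k\le0$. Suppose it holds for all indices up to some $k\ge0$, and that $r_{k+1}\ge\eps$. Let $r:=2r_{k+1}$ and $S:=\sup_{B(x_{0},r_{k})}u$. Replacing $f$ by $-f$ if necessary, we may assume that
\[
E:=\{y\in B(x_{0},r):u(y)\le S-\omega_{k}/2\}
\]
fills at least half of $B(x_{0},r)$. For $x\in B(x_{0},r_{k+1})$, \eqref{eq:step1} and \eqref{eq:dynkin} give
\[
u(x)\le S-\frac{p}{2}\omega_{k}+\sum_{i\ge1}\omega_{k-i}\,\bP^{x}(|X_{T}-x_{0}|>r_{k-i+1})+C\Lambda r^{\la}.
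\]
As $r_{k-i+1}=q^{i}r/2$, we conclude that
\[
\omega_{k+1}\le\Lambda r_{k}^{\gamma}\Big(1-\frac{p}{2}+C\sum_{i\ge1}q^{-i\la/2}\Big).
\]
Choose $q$ so that the bracket is at most $1-p/4$, and then $\gamma$ so that $q^{-\gamma}\ge1-p/4$. This closes the induction.

\emph{Step 3.} By \eqref{eq:large}, $\bP^{x}(|X_{t}-x|>N)\le\bE^{x}\zeta_{x,N}(X_{t})\le CtN^{-\la/2}$, which gives \eqref{eq:tight}. Let $\eps=0$. Then \eqref{eq:holder} and \eqref{eq:tight} show that $R_{\beta}C_{0}\subset C_{0}$. Also $\|\beta R_{\beta}\psi-\psi\|\le\beta^{-1}\|\A\psi\|$ for $\psi\in C_{c}^{2}$. By the Hille--Yosida theorem, $(R_{\beta})$ is the resolvent of a strongly continuous semigroup on $C_{0}$. This semigroup is $(P_{t})$, by uniqueness of Laplace transforms and right continuity.
\end{proof}

The next lemma is the main estimate of the paper. It involves the coefficients at one point only. Fix a smooth probability density $\eta$ supported in $B(0,1)$, and write $\eta_{r}:=r^{-d}\eta(\cdot/r)$ and $w_{r}:=\eta_{r}*w$.

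\begin{lem}\label{lem:moll}
Let $w$ be bounded and Borel, and let $x$ be a point with $\Gamma(w)(x)<\infty$. Then, for $0<r\le1$,
\begin{equation}\label{eq:moll1}
\Gamma(w_{r})(x)+|w(x)-w_{r}(x)|\,|\A w_{r}(x)|\le C\,\Gamma(w)(x).
\end{equation}
Moreover,
\begin{equation}\label{eq:moll2}
\lim_{r\to0}\Big(\Gamma(w-w_{r})(x)+|w(x)-w_{r}(x)|\,|\A w_{r}(x)|\Big)=0.
\end{equation}
\end{lem}

\begin{proof}
We may assume $x=0$ and $w(0)=0$. Write $j(r):=j(0,r)$ and $J(r):=J(0,r)$, and let $\mathcal{H}:=L^{2}(J(|h|)\dd h)$. By Assumption \ref{ass}(a), $\Gamma(f)(0)$ is comparable to $\|f-f(0)\|_{\mathcal{H}}^{2}$ for every $f$. In particular $w\in\mathcal{H}$, and
\[
e(r):=\|w\one_{B(0,3r)}\|_{\mathcal{H}}\le\|w\|_{\mathcal{H}},\qquad\lim_{r\to0}e(r)=0.
\]
On $B(0,3r)$ we have $J(|h|)\ge cr^{-d}j(r)$. By the Cauchy--Schwarz inequality, $r^{-d}\int_{B(0,3r)}|w|\le Ce(r)j(r)^{-1/2}$. Therefore
\begin{equation}\label{eq:local}
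r^{i}|\nabla^{i}w_{r}(y)|\le Ce(r)j(r)^{-1/2},\qquad|y|\le2r,\quad i=0,1,2.
\end{equation}

For $f\in\mathcal{H}$ define $T_{r}f(h):=\one_{\{|h|>2r\}}(\eta_{r}*f)(h)$. If $|h|>2r$ and $|h-h'|\le r$, then $J(|h|)\le CJ(|h'|)$. So Jensen's inequality gives $\|T_{r}f\|_{\mathcal{H}}\le C\|f\|_{\mathcal{H}}$. As $r\to0$ we have $T_{r}f\to f$ in $\mathcal{H}$ for $f\in C_{c}(\Rd\setminus\{0\})$, and hence, by density, for all $f\in\mathcal{H}$. By \eqref{eq:local},
\[
|w_{r}(h)-w_{r}(0)-T_{r}w(h)|\le Ce(r)j(r)^{-1/2}\left(1\wedge\frac{|h|}{r}\right).
\]
By \eqref{eq:moment}, the right side has norm at most $Ce(r)$ in $\mathcal{H}$. Thus $w_{r}-w_{r}(0)$ has norm at most $C\|w\|_{\mathcal{H}}$ and converges to $w$ in $\mathcal{H}$. This proves the assertions on $\Gamma(w_{r})$ and $\Gamma(w-w_{r})$.

Now use \eqref{eq:Ar}. We bound the drift and the jumps with $|h|\le r$ by \eqref{eq:local}, Assumption \ref{ass}(b) and \eqref{eq:moment}. For the other jumps we use the Cauchy--Schwarz inequality. This gives
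\[
|\A w_{r}(0)|\le Ce(r)j(r)^{1/2}+Cj(r)^{1/2}\,\Gamma(w_{r})(0)^{1/2}\le Cj(r)^{1/2}\|w\|_{\mathcal{H}}.
\]
On multiplying by \eqref{eq:local} with $i=0$, the factors $j(r)$ cancel:
\[
|w_{r}(0)|\,|\A w_{r}(0)|\le Ce(r)\|w\|_{\mathcal{H}}.
\]
The remaining assertions follow.
\end{proof}

\section{The uniqueness part}

In this section $\mu\neq0$ is a Radon measure satisfying \eqref{eq:super}, and $\mu^{*}$ is as in Lemma \ref{lem:mu}. Let $\mathcal{W}(\mu)$ be the linear space of pairs $(w,g)$ such that $w\in C_{0}$, $g$ is bounded Borel, $\Gamma(w)\in L_{\mathrm{loc}}^{1}(\mu)$, and
\begin{equation}\label{eq:weak}
\int\left[\psi g+w\A\psi+\Gamma(w,\psi)\right]\dd\mu=\int\psi w\dd\mu^{*}\qquad\text{for all }\psi\in C_{c}^{2}.
\end{equation}
By \eqref{eq:rules} and \eqref{eq:star}, this is a weak form of the equation $\A w=g$. The integrand on the left is locally integrable by the Cauchy--Schwarz inequality. Off the support of $\psi$ it equals $\int(\psi w)(x+h)K(x,h)\dd h$, so it is integrable by \eqref{eq:far} and \eqref{eq:growth}. Note that $\mathcal{W}(\mu)$ is defined without reference to any process.

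\begin{lem}\label{lem:weak}
Let $\bP$ be a strong Markov solution for $\A$ for which $\mu$ is $\lambda$-excessive. Then $\mathcal{D}(\bP)\subset\mathcal{W}(\mu)$.
\end{lem}

\begin{proof}
Let $(u,g)\in\mathcal{D}(\bP)$ and $N\ge1$. Choose $\varphi\in C_{c}^{2}$ with $u+\varphi\ge1$ on $B(0,N+1)$, and $\Phi\in\mathcal{C}$ with $\Phi''\ge2$ on $[1,\infty)$. Applying \eqref{eq:kato} to $(u+\varphi,g+\A\varphi)$, we find $\Gamma_{\Phi}(u+\varphi)\in L^{1}(\mu)$. For $x\in B(0,N)$,
\[
\int_{|h|\le1}\left(\delta_{h}(u+\varphi)(x)\right)^{2}K(x,h)\dd h\le\Gamma_{\Phi}(u+\varphi)(x).
\]
The corresponding integral over $|h|>1$ is bounded, and so is $\Gamma(\varphi)$. Hence $\Gamma(u)\in L_{\mathrm{loc}}^{1}(\mu)$.

Now let $\psi\in C_{c}^{2}$ and $H:=\psi g+u\A\psi+\Gamma(u,\psi)$, so that $H\in L^{1}(\mu)$. Take $0\le\chi\in C_{c}^{2}$ equal to $1$ near the support of $\psi$. Given $\delta>0$, choose $\varphi\in C_{c}^{2}$ with
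\[
0\le\psi u-\varphi\le\delta\chi.
\]
For instance, mollify $\psi u$ and subtract $\delta\chi/2$. By \eqref{eq:product}, Lemma \ref{lem:test} applies to $F=\psi u-\varphi$ and $G=H-\A\varphi$. Together with \eqref{eq:star} it gives
\[
\int H\dd\mu-\int\varphi\dd\mu^{*}\le\lambda\delta\int\chi\dd\mu.
\]
Letting $\delta\to0$ we get $\int H\dd\mu\le\int\psi u\dd\mu^{*}$. The same inequality for $-\psi$ yields \eqref{eq:weak}.
\end{proof}

Elements of $\mathcal{W}(\mu)$ obey the same chain rule as smooth functions.

\begin{prop}\label{prop:chain}
If $(w,g)\in\mathcal{W}(\mu)$ and $\Phi\in\mathcal{C}$, then
\begin{equation}\label{eq:chain}
\int\left[\Phi'(w)g+\Gamma_{\Phi}(w)\right]\dd\mu=\lambda\int\Phi(w)\dd\mu-\int\Phi(w)\dd\nu_{\mu}.
\end{equation}
\end{prop}

\begin{proof}
Here constants may also depend on $w$ and $\Phi$. Since $w\in C_{0}$, we have $w_{r}\to w$ uniformly. There is $N\ge1$ such that $\Phi(w_{r})$ and $\psi_{r}:=\Phi'(w_{r})$ are supported in $B(0,N)$ for all $r\le1$. Put
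\[
E_{r}:=(w-w_{r})\A\psi_{r}+\Gamma(w-w_{r},\psi_{r}).
\]
The two identities in \eqref{eq:rules} give
\[
w_{r}\A\psi_{r}+\Gamma(w_{r},\psi_{r})=\A(w_{r}\psi_{r})-\psi_{r}\A w_{r}=\A\big(w_{r}\psi_{r}-\Phi(w_{r})\big)+\Gamma_{\Phi}(w_{r}).
\]
We take $\psi=\psi_{r}$ in \eqref{eq:weak}, and apply \eqref{eq:star} to $w_{r}\psi_{r}-\Phi(w_{r})\in C_{c}^{2}$. The result is
\begin{equation}\label{eq:chainr}
\int\left[\psi_{r}g+\Gamma_{\Phi}(w_{r})+E_{r}\right]\dd\mu=\int\left[\Phi(w_{r})+(w-w_{r})\psi_{r}\right]\dd\mu^{*}.
\end{equation}
As $r\to0$, the right side tends to $\int\Phi(w)\dd\mu^{*}$, and $\int\psi_{r}g\dd\mu\to\int\Phi'(w)g\dd\mu$. It remains to show that $E_{r}\to0$ and $\Gamma_{\Phi}(w_{r})\to\Gamma_{\Phi}(w)$ in $L^{1}(\mu)$.

(i) For $|x|\ge2N$,
\begin{align*}
E_{r}(x)&=\int\big((w-w_{r})\psi_{r}\big)(x+h)K(x,h)\dd h,\\
\Gamma_{\Phi}(w_{r})(x)-\Gamma_{\Phi}(w)(x)&=\int\big(\Phi(w_{r})-\Phi(w)\big)(x+h)K(x,h)\dd h.
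\end{align*}
On this region the convergence follows from \eqref{eq:far} and \eqref{eq:growth}.

(ii) On $B(0,2N)$ the function $\Gamma(w)$ is $\mu$-integrable. We have $\Gamma(\psi_{r})\le C\Gamma(w_{r})$ and, by \eqref{eq:rules} applied to $\Phi'$, $|\A\psi_{r}|\le C|\A w_{r}|+C\Gamma(w_{r})$. Hence
\[
|E_{r}|\le C\Big(|w-w_{r}|\,|\A w_{r}|+\|w-w_{r}\|\,\Gamma(w_{r})+\Gamma(w-w_{r})^{1/2}\,\Gamma(w_{r})^{1/2}\Big).
\]
By Lemma \ref{lem:moll}, $|E_{r}|\le C\Gamma(w)$, and $E_{r}(x)\to0$ at every $x$ with $\Gamma(w)(x)<\infty$. At such a point, the integrand defining $\Gamma_{\Phi}(w_{r})(x)$ converges for each $h$. It is bounded by $C(\delta_{h}w_{r}(x))^{2}$, which converges in $L^{1}(K(x,h)\dd h)$ by \eqref{eq:moll2}. So $\Gamma_{\Phi}(w_{r})(x)\to\Gamma_{\Phi}(w)(x)$. Finally $0\le\Gamma_{\Phi}(w_{r})\le C\Gamma(w)$ by \eqref{eq:moll1}, and dominated convergence applies.
\end{proof}

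\begin{prop}\label{prop:unique}
The measure $\mu$ is $\lambda$-excessive for at most one strong Markov solution.
\end{prop}

\begin{proof}
Let $\bP$ and $\bP'$ be two such solutions, with resolvents $R_{\beta}$ and $R_{\beta}'$. Both are Feller by Proposition \ref{prop:holder}. Take $\beta>\lambda$ and $f\in C_{0}$, and put $w:=R_{\beta}f-R_{\beta}'f$. By Lemma \ref{lem:weak} and linearity, $(w,\beta w)\in\mathcal{W}(\mu)$. Let $\Phi\in\mathcal{C}$. Since $\Gamma_{\Phi}(w)\ge0$ and $\nu_{\mu}\ge0$, \eqref{eq:chain} gives
\[
\beta\int\Phi(w)\dd\mu\le\beta\int w\Phi'(w)\dd\mu\le\lambda\int\Phi(w)\dd\mu<\infty.
\]
So $\int\Phi(w)\dd\mu=0$ for all $\Phi\in\mathcal{C}$, and $w=0$ $\mu$-almost everywhere. As $w$ is continuous and $\mu$ has full support, $w\equiv0$. The two resolvents agree for all $\beta>\lambda$, so the semigroups agree, and $\bP=\bP'$.
\end{proof}

\begin{rem}
The proof describes the process analytically. For $\beta>\lambda$ and $f\in C_{0}$, the function $R_{\beta}f$ is the only $u$ with $(u,\beta u-f)\in\mathcal{W}(\mu)$.
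\end{rem}

\section{Proof of Theorem \ref{thm:main}}

We still have to construct a process from a measure. The first step is a compactness statement, which will also give Theorem \ref{thm:conv}. In it, the inequality \eqref{eq:kato} does the work that Krylov's estimate does for diffusions.

\begin{prop}\label{prop:limit}
Let $\A$ and $\A_{k}$ satisfy Assumption \ref{ass} with the same constants, and let $L_{k}$ be an $\eps_{k}$-perturbation of $\A_{k}$, where $0\le\eps_{k}\to0$. Let $\bP_{k}$ be a Feller solution for $L_{k}$, with resolvent $R_{\beta}^{k}$, and let $\mu_{k}$ be $\lambda$-excessive for $\bP_{k}$. Suppose that $\mu\neq0$ satisfies \eqref{eq:super} and that
\begin{equation}\label{eq:vague}
\mu_{k}\to\mu\quad\text{and}\quad(L_{k}\psi)\mu_{k}\to(\A\psi)\mu\quad\text{vaguely, for all }\psi\in C_{c}^{2}.
\end{equation}
Then there is a Feller solution $\bP$ for $\A$ for which $\mu$ is $\lambda$-excessive, and $\|R_{\beta}^{k}f-R_{\beta}f\|\to0$ for all $f\in C_{0}$ and $\beta>0$.
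\end{prop}

\begin{proof}
By Proposition \ref{prop:unique}, it is enough to show that every subsequence has a further subsequence along which the conclusion holds.

\emph{Step 1.} For $f\in C_{0}$, the sequence $(R_{\beta}^{k}f)_{k}$ is relatively compact in $C_{0}$, by \eqref{eq:holder}, \eqref{eq:tight} and $\eps_{k}\to0$. By a diagonal argument and the resolvent equation, we may assume that $R_{\beta}^{k}$ converges strongly on $C_{0}$ to some $R_{\beta}$, for every $\beta>0$. The operators $\beta R_{\beta}$ are positive contractions, the resolvent equation holds, and $\|\beta R_{\beta}\psi-\psi\|\le C_{\psi}/\beta$ for $\psi\in C_{c}^{2}$. So $(R_{\beta})$ is the resolvent of a Feller semigroup, which is conservative by \eqref{eq:tight}. Let $\bP$ be the associated strong Markov family \cite[Theorem 4.2.7]{EK}.

In the limit, \eqref{eq:holder} holds with $\eps=0$ for all $f\in C_{0}$. This is a bound on the total variation of $R_{\beta}(x,\cdot)-R_{\beta}(y,\cdot)$. Hence $R_{\beta}f$ is continuous for every bounded Borel $f$.

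\emph{Step 2.} Let $\beta>\lambda$, and let $f,\chi\in C_{c}$ with $f\ge0$ and $0\le\chi\le1$. Then
\[
(\beta-\lambda)\int\chi R_{\beta}^{k}f\dd\mu_{k}\le\int f\dd\mu_{k}.
\]
Letting $k\to\infty$ and then $\chi\uparrow1$, we obtain \eqref{eq:res}. So $\mu$ is $\lambda$-excessive for $\bP$, and $R_{\beta}$ is bounded on $L^{1}(\mu)$.

\emph{Step 3.} Fix $\beta>\lambda$, $\psi\in C_{c}^{2}$ and $f\in C_{c}$. Put $u_{k}:=\psi-R_{\beta}^{k}f$ and $f_{k}:=\beta\psi-L_{k}\psi-f$. Then $(u_{k},\beta u_{k}-f_{k})\in\mathcal{D}(\bP_{k})$, and \eqref{eq:kato} gives
\[
(\beta-\lambda)\int\Phi_{n}(u_{k})\dd\mu_{k}\le\int\Phi_{n}'(u_{k})f_{k}\dd\mu_{k}.
\]
As $k\to\infty$, the functions $\Phi_{n}(u_{k})$ and $\Phi_{n}'(u_{k})$ converge uniformly and are supported in a fixed compact set, while the $f_{k}$ stay uniformly bounded. So \eqref{eq:vague} lets us pass to the limit. Letting then $n\to\infty$, we obtain
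\[
(\beta-\lambda)\|\psi-R_{\beta}f\|_{L^{1}(\mu)}\le\|\beta\psi-\A\psi-f\|_{L^{1}(\mu)}.
\]
Now let $f\in C_{c}$ tend to $\beta\psi-\A\psi$ in $L^{1}(\mu)$. It follows that
\[
\psi=R_{\beta}(\beta\psi-\A\psi)
\]
$\mu$-almost everywhere. Both sides are continuous and $\mu$ has full support, so the identity holds everywhere. By the Markov property, $\psi(X_{t})-\int_{0}^{t}\A\psi(X_{s})\dd s$ is then a martingale under every $\bP^{x}$.
\end{proof}

Next we build the approximations. Let $\mu\neq0$ satisfy \eqref{eq:super}. Let $\phi$ be the probability density proportional to $\exp(-\sqrt{1+|x|^{2}})$, and for $0<\eps\le1$ put $\phi_{\eps}:=\eps^{-d}\phi(\cdot/\eps)$. By \eqref{eq:growth}, $\rho_{\eps}:=\phi_{\eps}*\mu$ is finite, positive and smooth, and $|\nabla\rho_{\eps}|\le\rho_{\eps}/\eps$. Define
\begin{align*}
\A_{\eps}f(x)&:=\frac{1}{\rho_{\eps}(x)}\int\A^{y}f(x)\,\phi_{\eps}(x-y)\,\mu(\mathrm{d}y),\\
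L_{\eps}f&:=\A_{\eps}f+\eps^{2}\rho_{\eps}^{-1}\operatorname{div}(\rho_{\eps}\nabla f).
\end{align*}
The coefficients of $\A_{\eps}$ at $x$ are averages of those of $\A$. Averaging $m$ in the same way, we see that $\A_{\eps}$ satisfies Assumption \ref{ass} with the same constants. The operator $L_{\eps}$ is an $\eps$-perturbation of $\A_{\eps}$.

\begin{lem}\label{lem:approx}
There is a Feller solution for $L_{\eps}$ for which $\mu_{\eps}:=\rho_{\eps}\dd x$ is $\lambda$-excessive. Moreover, \eqref{eq:vague} holds for $(L_{\eps},\mu_{\eps})$ as $\eps\to0$.
\end{lem}

\begin{proof}
\emph{Step 1.} The operator $V:=L_{\eps}-\eps^{2}\Delta$ maps $C_{c}^{2}$ into $C_{0}$, by dominated convergence and \eqref{eq:decay}. It satisfies the positive maximum principle, so it is dissipative. Choose $\vartheta\in(0,1)$ with $1+\vartheta>\ua$. Then $\|Vf\|\le C\|f\|_{C^{1,\vartheta}}$. From $f=e^{t\Delta}f-\int_{0}^{t}e^{s\Delta}\Delta f\dd s$ we get
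\[
\|f\|_{C^{1,\vartheta}}\le Ct^{(1-\vartheta)/2}\|\Delta f\|+Ct^{-(1+\vartheta)/2}\|f\|,\qquad0<t\le1.
\]
Thus $V$ has relative bound zero with respect to $\eps^{2}\Delta$. By the perturbation theorem for dissipative operators \cite[Theorem 1.7.1]{EK}, the closure of $(L_{\eps},C_{c}^{2})$ generates a strongly continuous contraction semigroup on $C_{0}$. It is positive by the maximum principle \cite[Theorem 4.2.2]{EK}, and conservative by \eqref{eq:large}. So we have a Feller solution for $L_{\eps}$ whose generator has $C_{c}^{2}$ as a core.

\emph{Step 2.} Let $0\le\psi\in C_{c}^{2}$. The divergence term integrates to zero against $\mu_{\eps}$. Applying \eqref{eq:super} to the translates of $\psi$, we find
\[
\int L_{\eps}\psi\dd\mu_{\eps}=\int\phi_{\eps}(z)\int\A^{y}\psi(y+z)\,\mu(\mathrm{d}y)\dd z\le\lambda\int\psi\dd\mu_{\eps}.
\]
Fubini's theorem applies by \eqref{eq:growth}, because \eqref{eq:decay} and \eqref{eq:scale} give
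\[
|\A^{y}\psi(y+z)|\le C_{\psi}(1+|z|)^{d+2}J(y,1+|y|).
\]
For $u\in C_{c}^{2}$ we have $\Phi_{n}'(u)L_{\eps}u\le L_{\eps}\Phi_{n}(u)$ by convexity. Hence
\[
\int\Phi_{n}'(u)L_{\eps}u\dd\mu_{\eps}\le\lambda\int\Phi_{n}(u)\dd\mu_{\eps}.
\]
If a sequence converges in $C_{0}$, its images under $\Phi_{n}$ and $\Phi_{n}'$ are supported in a fixed compact set. So the inequality extends from the core to the domain of the generator. Take $u=R_{\beta}f$ with $0\le f\in C_{c}$ and $\beta>\lambda$. Then $(\beta-\lambda)\int\Phi_{n}(u)\dd\mu_{\eps}\le\int f\dd\mu_{\eps}$, and $n\to\infty$ gives \eqref{eq:res} for $\mu_{\eps}$.

\emph{Step 3.} For $\chi\in C_{c}$ and $\psi\in C_{c}^{2}$,
\[
\int\chi\dd\mu_{\eps}=\int\phi_{\eps}*\chi\dd\mu,\qquad\int\chi\,\A_{\eps}\psi\dd\mu_{\eps}=\int\big(\phi_{\eps}*(\chi\A^{y}\psi)\big)(y)\,\mu(\mathrm{d}y).
\]
For each fixed $y$ the function $\A^{y}\psi$ is continuous. So the integrands on the right converge pointwise to $\chi$ and $\chi\A\psi$. They are bounded by $C_{\chi,\psi}e^{-|y|/2}$, which is $\mu$-integrable by \eqref{eq:growth}. Since also $\|L_{\eps}\psi-\A_{\eps}\psi\|\to0$, we obtain \eqref{eq:vague}.
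\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu$ is $\lambda$-excessive for a strong Markov solution, then \eqref{eq:super} holds by Lemma \ref{lem:test}, and the solution is unique by Proposition \ref{prop:unique}. Conversely, if \eqref{eq:super} holds, then Lemma \ref{lem:approx} and Proposition \ref{prop:limit}, with $\eps_{k}=1/k$, provide a solution.
\end{proof}

\section{Consequences and examples}

\subsection{Proofs of the remaining results}

\begin{proof}[Proof of Corollary \ref{cor:class}]
For any solution with initial law $\nu$, Markov or not, the measure $\bE\int_{0}^{\infty}e^{-\lambda t}\one_{\{X_{t}\in\cdot\}}\dd t$ belongs to $\M(\lambda,\nu)$. For a strong Markov solution it is also $\lambda$-excessive. So the map is well defined, and it is injective by Theorem \ref{thm:main}.

Let $\mu\in\M(\lambda,\nu)$. Then $\mu\neq0$ and \eqref{eq:super} holds, so $\mu$ is $\lambda$-excessive for some strong Markov solution $\bP$. Let $f\in C_{0}$ and $u:=R_{\lambda}f$. Given $\delta>0$, choose $\varphi\in C_{c}^{2}$ with $\|u-\varphi\|\le\delta$. Lemma \ref{lem:test} with $F=\delta\pm(u-\varphi)$ gives
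\[
\Big|\int(\lambda u-f-\A\varphi)\dd\mu\Big|\le2\lambda\delta\,\mu(\Rd).
\]
Using \eqref{eq:adjoint} for $\varphi$ and letting $\delta\to0$, we get $\int f\dd\mu=\int u\dd\nu$. Thus $\mu=\nu R_{\lambda}$, and the map is onto.

Assertion (i) holds because $\M(\lambda,\nu)$ is convex, and (ii) follows from the first sentence of this proof. If the problem is well posed, then by (ii) there is exactly one strong Markov solution, so $\M(\lambda,\nu)$ is a point. Conversely, if $\M(\lambda,\nu)$ is a point, then the bijection shows that every $\M(\lambda',\nu')$ is a point. By uniqueness of Laplace transforms, two solutions with the same initial law have the same one-dimensional marginals. This implies uniqueness \cite[Theorem 4.4.2]{EK}, and (iii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Assume (ii). Each $\mu_{k}$ has mass $1/\lambda$, and by \eqref{eq:decay} the functions $\A_{k}\psi$ vanish at infinity uniformly in $k$. So \eqref{eq:adjoint} passes to the limit, and $\mu\in\M(\lambda,\nu)$. By Proposition \ref{prop:limit} with $\eps_{k}=0$, the resolvents of $\bP_{k}$ converge strongly to those of the solution $\bP$ with Green measure $\mu$. For Feller processes this implies convergence of the semigroups and of the laws \cite[Theorems 1.6.1 and 4.2.5]{EK}.

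Assume (i), and start all processes with the law $\nu$. The limit has no fixed times of discontinuity, so the finite-dimensional distributions converge. In particular $\mu_{k}\to\mu:=\nu R_{\lambda}$. Let $\chi,\psi\in C_{c}^{2}$ and $0<\delta\le1$, and put
\[
S_{k}:=\sum_{i\ge0}e^{-\lambda i\delta}\,\bE_{k}\big[\chi(X_{i\delta})\big(\psi(X_{(i+1)\delta})-\psi(X_{i\delta})\big)\big].
\]
The martingale property for $\chi$ and $\chi^{2}$ gives $\bE_{k}|\chi(X_{t})-\chi(X_{s})|^{2}\le C_{\chi}|t-s|$. The martingale property for $\psi$ then gives
\[
\Big|S_{k}-\int\chi\,\A_{k}\psi\dd\mu_{k}\Big|\le C_{\chi,\psi,\lambda}\sqrt{\delta}.
\]
The same bound holds for the corresponding sum $S$ under $\bP$, and $S_{k}\to S$. Letting $\delta\to0$ we get $\int\chi\A_{k}\psi\dd\mu_{k}\to\int\chi\A\psi\dd\mu$. This extends to $\chi\in C_{c}$ by uniform approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
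Let $\mu:=R_{1}(x,\cdot)$, so that $\lambda=1$ and $\nu_{\mu}=\delta_{x}$. Let $(u,g)\in\mathcal{D}(\bP)$ and $\Phi\in\mathcal{C}$. Taking the Laplace transform of the expectation of \eqref{eq:ito}, we get
\begin{align*}
\int\Phi(u)\dd\mu-\Phi(u(x))&=\int\left[\Phi'(u)g+\Gamma_{\Phi}(u)\right]\dd\mu\\
&\quad+\frac12\,\bE^{x}\int_{0}^{\infty}e^{-t}\Phi''(u(X_{t}))\dd\langle M^{u,c}\rangle_{t}.
\end{align*}
By Lemma \ref{lem:weak} and Proposition \ref{prop:chain}, the last term is zero. As $\Phi$ is arbitrary, $\mathrm{d}\langle M^{u,c}\rangle$ is carried by $\{t:u(X_{t})=0\}$. By the occupation time formula for the semimartingale $u(X)$, it gives no mass to this set either. So $M^{u,c}=0$.

Let $M^{u_{r}}$ be the martingale of the pair $(u_{r},\A u_{r})$. Then $M^{u}-M^{u_{r}}$ is purely discontinuous. By Lemmas \ref{lem:ito} and \ref{lem:moll} and dominated convergence,
\begin{equation}\label{eq:L2}
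\bE^{x}(M_{t}^{u}-M_{t}^{u_{r}})^{2}=\bE^{x}\int_{0}^{t}\Gamma(u-u_{r})(X_{s})\dd s\to0\qquad\text{as }r\to0.
\end{equation}
Suppose $\bP^{x}=\frac12(\bQ+\bQ')$ for two solutions $\bQ$ and $\bQ'$. Then $\bQ\le2\bP^{x}$, so the convergence in \eqref{eq:L2} also holds in $L^{2}(\bQ)$. Each $M^{u_{r}}$ is a $\bQ$-martingale, and hence so is $M^{u}$. Thus $\bQ$ solves the martingale problem for the full Feller generator of $\bP$. That problem has only one solution starting from $x$ \cite[Theorem 4.4.1]{EK}, so $\bQ=\bP^{x}$.
\end{proof}

\subsection{Periodic coefficients}

Suppose that $b$ and $K$ are $\mathbb{Z}^{d}$-periodic in $x$. Call a strong Markov solution \emph{periodic} if its semigroup commutes with translations by $\mathbb{Z}^{d}$. Such a solution induces a Feller process on the torus $\mathbb{T}^{d}$.

\begin{prop}
This process has exactly one invariant probability measure. The map that assigns this measure to $\bP$ is a bijection from the periodic strong Markov solutions onto the probability measures $\mu$ on $\mathbb{T}^{d}$ with
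\begin{equation}\label{eq:torus}
\int_{\mathbb{T}^{d}}\A f\dd\mu=0\qquad\text{for all }f\in C^{2}(\mathbb{T}^{d}).
\end{equation}
\end{prop}

\begin{proof}
Let $\tilde{\mu}$ be the periodic extension of a probability measure $\mu$ on $\mathbb{T}^{d}$. If $\mu$ satisfies \eqref{eq:torus}, then $\tilde{\mu}$ satisfies \eqref{eq:super} with $\lambda=0$, as one sees by summing $\psi$ over its lattice translates. For a periodic solution, $\tilde{\mu}$ is $0$-excessive if and only if $\mu$ is invariant, because the total mass on $\mathbb{T}^{d}$ is conserved.

An invariant probability measure exists by compactness. It satisfies \eqref{eq:torus}, so it has full support by Lemma \ref{lem:mu}. If there were two, the positive and negative parts of their difference would give invariant probability measures $\mu_{1},\mu_{2}$ and a set $F$ with $\mu_{1}(F)=1$ and $\mu_{2}(F)=0$. The function $R_{1}\one_{F}$, which is continuous by \eqref{eq:holder}, would equal $1$ on one dense set and $0$ on another. So the map is well defined. It is injective by Theorem \ref{thm:main}.

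Given $\mu$ with \eqref{eq:torus}, let $\bP$ be the solution for which $\tilde{\mu}$ is $0$-excessive. Its lattice translates have the same property, so they coincide with it. Thus $\bP$ is periodic and $\mu$ is its invariant measure.
\end{proof}

For $\A=-(-\Delta)^{\alpha(x)/2}$ with a periodic Borel index, \eqref{eq:torus} reads
\[
\int_{\mathbb{T}^{d}}|2\pi k|^{\alpha(x)}e^{2\pi ik\cdot x}\mu(\mathrm{d}x)=0,\qquad k\in\mathbb{Z}^{d}\setminus\{0\}.
\]
These equations do not change when a constant $s$ is added to $\alpha$. So the periodic solutions for $\alpha$ and for $\alpha+s$ are in canonical bijection, as long as both indices take values in compact subsets of $(0,2)$.

\subsection{An index with two values}\label{sec:two}

The case of exactly one solution occurs under the hypotheses of \cite{Jin}. We end by showing that the other two cases of Corollary \ref{cor:class}(i) occur as well. Both examples rest on the trapping of the process by a set of low order, an effect that is also used in \cite{Foondun}.

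Let $d=1$, $0<a_{1}<a_{2}-1$ and $a_{2}<2$. Let $E\subset\R$ be a Borel set, and let $\A=-(-\Delta)^{\alpha(x)/2}$ with $\alpha=a_{1}$ on $E$ and $\alpha=a_{2}$ off $E$. Let $G_{i}>0$ be the density with Fourier transform $(1+|\xi|^{a_{i}})^{-1}$. Let $H$ be the function with Fourier transform $(1+|\xi|^{a_{1}})/(1+|\xi|^{a_{2}})$. Both $G_{2}$ and $H$ are bounded and continuous, since their transforms are integrable.

Write a finite measure $\mu$ as $\mu_{1}+\mu_{2}$, where $\mu_{1}$ is its restriction to $E$. Testing with exponentials, we see that $\mu\in\M(1,\delta_{0})$ if and only if $(1+|\xi|^{a_{1}})\hat{\mu}_{1}+(1+|\xi|^{a_{2}})\hat{\mu}_{2}=1$, that is,
\begin{equation}\label{eq:two}
\mu_{2}=(G_{2}-H*\mu_{1})\dd x.
\end{equation}

(a) Let $E$ be open and dense, with $|E^{c}|>0$. The continuous density in \eqref{eq:two} vanishes on $E$, so $\mu_{2}=0$. Then $\mu_{1}=G_{1}\dd x$, which is not carried by $E$. Hence $\M(1,\delta_{0})$ is empty. By Corollary \ref{cor:class}, the martingale problem has no solution for any initial law.

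(b) Let $E=\{0\}$. Then $\mu_{1}=s\delta_{0}$ and $\mu_{2}=(G_{2}-sH)\dd x$ for some $s\ge0$. We have
\[
H(x)=G_{2}(x)+c\int\big(G_{2}(x)-G_{2}(x+h)\big)|h|^{-1-a_{1}}\dd h.
\]
The standard bounds on stable densities \cite{BG} and on their gradients \cite[Lemma 2.5]{Jin} show that $G_{2}(x)$ is comparable to $(1+|x|)^{-1-a_{2}}$, and that $|G_{2}'(x)|\le C|x|^{-1-a_{2}}$ for $|x|\ge1$. For $|x|\ge2$, split the integral at $|h|=1$ and use $a_{1}<1$. Since $H$ is bounded, this gives $H\le CG_{2}$ on $\R$ and $H\in L^{1}$. Also $H(0)>0$. Hence $s_{*}:=(\sup H/G_{2})^{-1}$ lies in $(0,\infty)$, and
\[
\M(1,\delta_{0})=\big\{s\delta_{0}+(G_{2}-sH)\dd x:0\le s\le s_{*}\big\}.
\]
So the strong Markov solutions form exactly a one-parameter family. The parameter is $s=\bE^{0}\int_{0}^{\infty}e^{-t}\one_{\{X_{t}=0\}}\dd t$, and $s=0$ gives the symmetric $a_{2}$-stable process.

\end{document}
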